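\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Connected graphs, admissible series and integrality of motivic Donaldson-Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\M}{{\mathsf{M}}}
\newcommand{\G}{{\mathsf{G}}}
\newcommand{\PT}{{\mathsf{P}}}
\newcommand{\B}{{\mathrm{B}}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\HH}{{\mathbf{H}}}
\newcommand{\DD}{{\mathbf{D}}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\Aut}{\op{Aut}}
\newcommand{\kk}{\mathbf{k}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{prp}{Proposition}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS} attach a motivic Donaldson-Thomas series to a smooth algebra with potential. Its coefficients have poles of high order at roots of unity in the variable $q$. The main result of \cite{KS} is that this series is {\it admissible}: once the quantum variables are ordered, its plethystic logarithm has no denominator other than $1-q$. The numerators give the motivic DT-invariants. The result has two parts:
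\begin{itemize}
\item[(i)] over any $\lambda$-ring, admissibility survives the twist of a series by any integral symmetric bilinear form (Theorem 9 of \cite{KS});
\item[(ii)] the DT-series is quantum admissible for any potential, central charge and sector (Theorem 10 of \cite{KS}).
\end{itemize}
The original proof goes through factorization systems, Harrison homology and an interpolation argument for forms with negative entries.

In this paper we deduce both parts, in the same generality, from one short lemma. We write each series as a sum over graphs, so that its plethystic logarithm is a sum over connected graphs. Roughly speaking, every vertex puts a factor $1-q$ into the denominator and every edge puts one into the numerator. In a connected graph the boundaries of edges span a hyperplane in the space of $0$-chains. Hence all factors of the denominator but one cancel, and they do so compatibly with the automorphisms of the graph.

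Several ingredients have appeared before. The exponential formula for structures with automorphisms goes back to P\'olya (see \cite{Joyal} for its linear form). The expansion of a product of factors $1+(q-1)$ over subgraphs is Mayer's, and twisting by orientations of edges is familiar from Kontsevich's graph complexes. The closest work is that of S.~Mozgovoy and M.~Reineke (\cite{MR}, Sections 4 and 5; see also \cite{HRV}). They use connected graphs to prove the ``abelian'' analog of (i), in which the ordinary exponential replaces the plethystic one and automorphisms play no role. A.~Mellit \cite{Mellit} uses a cancellation between edges and vertices of a connected graph to show that admissibility is preserved by convolution with respect to a Hall inner product. Our treatment of (ii) refines the decomposition into $T$-indecomposable representations from Section 6.7 of \cite{KS}. What we add is the equivariant cancellation, together with a choice of edge factor which produces exactly the twist in (i), sign included.

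There are other proofs in important special cases. Symmetric quivers without potential were treated through the freeness of the Cohomological Hall algebra \cite{Efimov}, through quiver varieties \cite{HLV} and through vertex algebras (see the survey \cite{Reineke}). The corresponding $q$-hypergeometric series are studied in \cite{GSWZ} by means of $q$-difference equations and expansions at roots of unity. Quivers with generic stability were treated in \cite{MeR}, \cite{DM} by means of the decomposition theorem. Those methods yield further information, such as positivity, which ours does not. In return, our proof of (i) needs only representations of finite groups, and our proof of (ii) adds only the formal properties of cohomology.

The paper is arranged as follows.

Section 2 contains the statements and the lemma on graphs.

In Section 3 we prove (i), and obtain a closed formula for the plethystic logarithm of the twisted series.

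In Section 4 we prove (ii).

Section 5 is a supplement. It shows that the same lemma covers the critical version of (ii), defined by vanishing cycles. A footnote in Section 7.9 of \cite{KS} points out that a shortcut of this kind was missing.

\section{Admissible series and sums over graphs}

\subsection{Admissible series}

Let $B$ be a $\lambda$-ring (see \cite{Knutson}) and $I$ a finite set. We treat $q^{1/2}$ and $(x_i)_{i\in I}$ as line elements, and write $x^\gamma=\prod_i x_i^{\gamma^i}$ for $\gamma\in\Z_{\geqslant 0}^I$. For a series $y$ with no constant term in $x$ put
$$\Sym(y)=\sum_{n\geqslant 0}\Sym^n(y):=\Big(\sum_{n\geqslant 0}(-1)^n\lambda^n(y)\Big)^{-1}.$$

\begin{dfn} We call $F\in B((q^{1/2}))[[(x_i)_{i\in I}]]$ {\bf admissible} if
$$F=\Sym\Big(\frac{1}{1-q}\sum_{\gamma\ne 0}f_\gamma\, x^\gamma\Big)\quad\mbox{with}\quad f_\gamma\in B[q^{\pm 1/2}]\,.$$
\end{dfn}

For a symmetric bilinear form $b:\Z^I\otimes\Z^I\to\Z$ define the twist
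$$\tau_b\Big(\sum_\gamma a_\gamma x^\gamma\Big):=\sum_\gamma(-q^{1/2})^{b(\gamma,\gamma)}a_\gamma x^\gamma\,.$$

\begin{thm}\label{thm:twist} A series $F$ is admissible if and only if $\tau_bF$ is admissible.
\end{thm}

We prove this in Section 3.

\subsection{Motivic DT-series}\label{sec:setting}

We recall the setting of \cite{KS}. Let $R$ be a smooth (in particular finitely generated) $I$-bigraded algebra over a field $\kk$, whose Euler form is given by a bilinear form $\chi$ on $\Z^I$. Its representations in coordinate spaces of dimension vector $\gamma$ form a smooth variety $\M_\gamma$ of pure dimension
$$d(\gamma)=\sum_i(\gamma^i)^2-\chi(\gamma,\gamma)\,,$$
on which $\G_\gamma=\prod_i\op{GL}(\gamma^i)$ acts. The trace of a potential $W\in R/[R,R]$ is an invariant function on $\M_\gamma$, again denoted by $W$. Fix a central charge and a sector $V$ in the upper half-plane. The representations all of whose Harder-Narasimhan factors have central charge in $V$ form an invariant open subset $\M_{V,\gamma}\subset\M_\gamma$.

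Let $\HH^\bullet(X,f)$ be any of the cohomology theories for varieties with a function considered in \cite{KS} (exponential Hodge, Betti, de Rham or \'etale). It takes values in graded objects of a Tannakian category $\mathcal C$ over a field $K$ of characteristic zero. This category contains a square root $K(-1/2)$ of the Tate object, of class $q^{1/2}$. One has $K_0(\mathcal C)=B[q^{\pm1/2}]$, where $B$ is the part of weight zero. The motivic DT-series is
$$A_V=\sum_\gamma\,(-q^{1/2})^{\chi(\gamma,\gamma)}\,[\HH^\bullet_{\G_\gamma}(\M_{V,\gamma},W)]\;\widehat{\mathbf e}_\gamma\,,$$
where the quantum variables multiply by the rule
$$\widehat{\mathbf e}_\gamma\,\widehat{\mathbf e}_\delta=(-q^{1/2})^{\chi(\delta,\gamma)-\chi(\gamma,\delta)}\,\widehat{\mathbf e}_{\gamma+\delta}\,.$$
Given an ordered basis $\gamma_1,\dots,\gamma_k$ of $\Z^I$, we can rewrite a series in terms of the monomials $\widehat{\mathbf e}_{\gamma_1}^{\,n_1}\cdots\widehat{\mathbf e}_{\gamma_k}^{\,n_k}$ and replace each of them by $x^{\sum n_j\gamma_j}$. The series is called {\bf quantum admissible} if the result is admissible.

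\begin{thm}\label{thm:DT} The series $A_V$ is quantum admissible, for every sector $V$ and every ordered basis.
\end{thm}

We prove this in Section 4.

\subsection{Graph systems}\label{sec:graphs}

In this subsection $\mathcal C$ can be any abelian $K$-linear symmetric monoidal category with exact tensor product such that $K_0(\mathcal C)=B[q^{\pm1/2}]$, where $q^{1/2}$ is the class of an even invertible object $K(-1/2)$. We work with bounded $\Z$-graded objects and the Koszul sign rule. The class $[U]$ of such an object is the alternating sum of the classes of its components, and $[\Sym^nU]=\Sym^n[U]$.

For a finite group $\Sigma$ let $K_0^\Sigma$ be the Grothendieck ring of objects with a $\Sigma$-action. Taking invariants gives an additive map $K_0^\Sigma\to B[q^{\pm1/2}]$, $\alpha\mapsto\alpha^\Sigma$. For a finite-dimensional representation $C$ of $\Sigma$ over $K$ put
$$\lambda_{-q}(C):=\sum_{n\geqslant 0}(-q)^n[\wedge^nC]\,,\qquad \sigma_q(C):=\sum_{n\geqslant 0}q^n[\Sym^nC]\,.$$
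Both operations turn direct sums into products, and $\lambda_{-q}(C)\,\sigma_q(C)=1$. For $\alpha\in K_0^\Sigma$ the series $(\alpha\,\sigma_q(C))^\Sigma$ converges in $B((q^{1/2}))$, because $\Sigma$ has finitely many irreducible representations.

Our graphs are finite. Each vertex $v$ carries a {\it charge} $\gamma_v\in\Z^I_{\geqslant0}-\{0\}$, and we put $\gamma(\Gamma):=\sum_v\gamma_v$. Edges carry labels and may be directed, and an edge is determined by its ends, direction and label. Isomorphisms preserve all these data. Fix a class of graphs which contains a graph exactly when it contains all its connected components, and which has finitely many isomorphism classes for each value of $\gamma(\Gamma)$. The empty graph is allowed, and is not connected. Let $C_0(\Gamma)$ be the $K$-vector space with the vertices as a basis, and let $\overline C_0(\Gamma)$ be the subspace where the coordinates sum to zero.

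\begin{dfn} A {\bf graph system} is a symmetric monoidal functor $\Phi$ from the graphs of the class, with their isomorphisms and disjoint union, to graded objects of $\mathcal C$. Its generating series is the sum over isomorphism classes
$$F_\Phi:=\sum_\Gamma\big([\Phi(\Gamma)]\,\sigma_q(C_0(\Gamma))\big)^{\Aut\Gamma}\,x^{\gamma(\Gamma)}\,.$$
\end{dfn}

\begin{lmm}\label{lmm:main} Suppose that for every connected $\Gamma$ there is $\alpha_\Gamma\in K_0^{\Aut\Gamma}$ with $[\Phi(\Gamma)]=\alpha_\Gamma\,\lambda_{-q}(\overline C_0(\Gamma))$. Then $F_\Phi$ is admissible. More precisely,
$$F_\Phi=\Sym\Big(\frac1{1-q}\sum_{\Gamma\ \mathrm{connected}}(\alpha_\Gamma)^{\Aut\Gamma}\,x^{\gamma(\Gamma)}\Big).$$
\end{lmm}

{\it Proof.} The functor $\Psi(\Gamma):=\Phi(\Gamma)\otimes\Sym\big(C_0(\Gamma)(-1)\big)$ is also symmetric monoidal, and $\Gamma$ enters $F_\Phi$ with the coefficient $[\Psi(\Gamma)^{\Aut\Gamma}]$. Let $\Gamma_j$ run through the isomorphism classes of connected graphs. If $\Gamma$ has $n_j$ components isomorphic to $\Gamma_j$, then $\Aut\Gamma=\prod_j(\Aut\Gamma_j)^{n_j}\rtimes\mathfrak S_{n_j}$, and hence
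$$\Psi(\Gamma)^{\Aut\Gamma}\simeq\bigotimes_j\Sym^{n_j}\big(\Psi(\Gamma_j)^{\Aut\Gamma_j}\big)\,.$$
Summing over all $(n_j)$, we see that $F_\Phi$ is $\Sym$ of the sum of its connected terms. For connected $\Gamma$ we have $C_0=\overline C_0\oplus K$ with trivial action on $K$. Therefore $[\Phi(\Gamma)]\,\sigma_q(C_0)=\alpha_\Gamma\,\sigma_q(K)=\alpha_\Gamma/(1-q)$. $\blacksquare$

\medskip

We will compute $F_\Phi$ one vertex set at a time. Let $S$ be a finite set with charges, $n_\gamma$ of which are equal to $\gamma$, so that $\Aut S=\prod_\gamma\mathfrak S_{n_\gamma}$. This group acts on the graphs with vertex set $S$. The orbits are the isomorphism classes, and the stabilizers are the automorphism groups. So these graphs together enter $F_\Phi$ with the coefficient
\begin{equation}\label{eq:vertexset}
\Big(\Big[\bigoplus_{\Gamma\ \mathrm{on}\ S}\Phi(\Gamma)\Big]\,\sigma_q(K^S)\Big)^{\Aut S}.
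\end{equation}

\section{Twist by a symmetric form and proof of Theorem 1}

\subsection{Two reductions}

Since $\tau_{-b}$ is inverse to $\tau_b$, it is enough to show that $\tau_bF$ is admissible when $F=\Sym(f/(1-q))$, where $f=\sum_{\gamma\neq 0} f_\gamma x^\gamma$ and $f_\gamma\in B[q^{\pm1/2}]$.

First, {\it we may assume that $B$ is a free $\lambda$-ring}. Indeed, $B$ is a quotient of a free one, the $f_\gamma$ can be lifted, and both $\Sym$ and $\tau_b$ commute with homomorphisms of $\lambda$-rings. A free $\lambda$-ring is a tensor product of rings of symmetric functions. It has no torsion, and it is the Grothendieck ring of polynomial functors over $K=\Q$ with one argument for each generator (\cite{Macdonald}, Chapter I, Appendix A). We take for $\mathcal C$ the category of such functors with an additional finite grading, which carries no signs and is recorded by $q^{1/2}$. Then $f_\gamma=[U_\gamma]$ for some graded objects $U_\gamma$ of $\mathcal C$.

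Second, {\it we may assume that the matrix of $b$ has non-negative entries}. In terms of Adams operations,
$$F=\exp\sum_{m\geqslant1}\frac{\psi_m(f)}{m(1-q^m)}\,.$$
Thus the substitution $\iota:q^{1/2}\mapsto q^{-1/2}$ can be applied to the coefficients of $F$, and $\iota F$ is again admissible, with $-q\,\iota(f)$ in place of $f$. Now write $b=b'-b''$, where $b',b''$ have non-negative entries, and observe that $\tau_b=\tau_{b'}\,\iota\,\tau_{b''}\,\iota$.

\subsection{The graph system of a twisted series}

For a finite set $S$ with arbitrary non-zero charges, let $E(S)$ consist of $b(\gamma_u,\gamma_v)$ undirected edges, labeled $1,\dots,b(\gamma_u,\gamma_v)$, between every two distinct elements $u,v\in S$. Our graphs are the pairs $\Gamma=(S,E)$ with $E\subset E(S)$. For an edge $e$ with ends $u,v$ let $o_e$ be the line $K\cdot(u-v)\subset K^S$. Let $\ell:=K(-1/2)[-1]$; this is an odd invertible object of class $-q^{1/2}$. Put
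$$U_S:=\bigotimes_{v\in S}U_{\gamma_v}\,,\qquad \ell_S:=\bigotimes_{v\in S}\ell^{\otimes b(\gamma_v,\gamma_v)}\,,$$
$$\Phi(S,E):=U_S\otimes\ell_S\otimes\bigotimes_{e\in E}\big(K[-1]\oplus o_e(-1)\big)\,.$$
Being a tensor product over vertices and edges, $\Phi$ is a graph system. If we forget the symmetries, the factor attached to an edge has class $q-1$.

\begin{prp}\label{prp:twist} We have $F_\Phi=\tau_bF$.
\end{prp}

{\it Proof.} Fix $S$, with multiplicities $(n_\gamma)$ and total charge $\delta$. By distributivity,
$$\bigoplus_{E\subset E(S)}\Phi(S,E)=U_S\otimes\ell_S\otimes\bigotimes_{e\in E(S)}\big(K\oplus K[-1]\oplus o_e(-1)\big)\,.$$
Give each bracket the differential which maps $K$ identically to $K[-1]$ and vanishes on $o_e(-1)$. We get an $\Aut S$-equivariant complex with cohomology $U_S\otimes L$, where
$$L:=\ell_S\otimes\bigotimes_{e\in E(S)}o_e(-1)\,.$$
The invertible object $L$ has class $(-q^{1/2})^{b(\delta,\delta)}$, since
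$$\sum_{v\in S}b(\gamma_v,\gamma_v)+2\,|E(S)|=b(\delta,\delta)\,.$$

We claim that $\Aut S$ acts trivially on $L$. It suffices to consider the transposition of two vertices $u,v$ of the same charge $\gamma$. It acts on $\ell_S$ by the Koszul sign $(-1)^{b(\gamma,\gamma)}$. It acts by $-1$ on $o_e$ for each of the $b(\gamma,\gamma)$ edges between $u$ and $v$. The remaining lines $o_e$ have generators of the form $u-w$, $v-w$ or $w-w'$ with $w,w'\ne u,v$, and these are permuted without signs. The two signs cancel, which proves the claim.

Hence the coefficient (\ref{eq:vertexset}) equals
$$(-q^{1/2})^{b(\delta,\delta)}\big([U_S]\,\sigma_q(K^S)\big)^{\Aut S}=(-q^{1/2})^{b(\delta,\delta)}\prod_\gamma\Sym^{n_\gamma}\Big(\frac{f_\gamma}{1-q}\Big).$$
Multiplying by $x^\delta$ and summing over all $(n_\gamma)$ gives $\tau_bF$. $\blacksquare$

\medskip

{\it Proof of Theorem \ref{thm:twist}.} Let $\Gamma=(S,E)$ be connected, and let $C_1:=\bigoplus_{e\in E}o_e$ be its space of $1$-chains. Since $o_e(-1)[1]$ is an odd line,
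$$K[-1]\oplus o_e(-1)\simeq K[-1]\otimes\Sym\big(o_e(-1)[1]\big)\,.$$
The product of these objects over $e\in E$ is $K[-1]^{\otimes E}\otimes\Sym(C_1(-1)[1])$, and the last factor has class $\lambda_{-q}(C_1)$. As $\Gamma$ is connected, the boundary map $C_1\to\overline C_0(\Gamma)$ is onto. Therefore $C_1\simeq H_1(\Gamma)\oplus\overline C_0(\Gamma)$ as representations of $\Aut\Gamma$, and
$$[\Phi(\Gamma)]=\big[U_S\otimes\ell_S\otimes K[-1]^{\otimes E}\big]\,\lambda_{-q}(H_1(\Gamma))\cdot\lambda_{-q}(\overline C_0(\Gamma))\,.$$
By Lemma \ref{lmm:main} and Proposition \ref{prp:twist}, the series $\tau_bF$ is admissible. $\blacksquare$

\subsection{Explicit formula and an example}

For $b$ with non-negative entries the proof gives $\tau_bF=\Sym\big(\sum_\gamma\widetilde f_\gamma x^\gamma/(1-q)\big)$, where
$$\widetilde f_\gamma=\sum_{\substack{\Gamma=(S,E)\ \mathrm{connected}\\ \gamma(\Gamma)=\gamma}}\Big(\big[U_S\otimes\ell_S\otimes K[-1]^{\otimes E}\big]\,\lambda_{-q}(H_1(\Gamma))\Big)^{\Aut\Gamma}.$$

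For example, let $|I|=1$, $f=x$ and $b(n,n)=2n^2$. Then
$$\tau_bF=\sum_{n\geqslant0}\frac{q^{n^2}x^n}{(1-q)\cdots(1-q^n)}\,.$$
Only vertices of charge $1$ contribute. On two such vertices there are two graphs with one edge, and each gives $-q^2$. The graph with two edges gives $q^2$, because its $H_1$ is the sign representation. So $\widetilde f_2=-q^2$, in agreement with
$$\frac{q^4}{(1-q)(1-q^2)}-\Sym^2\Big(\frac q{1-q}\Big)=\frac{-q^2}{1-q}\,.$$

\section{Support graphs and proof of Theorem 2}

\subsection{Removing the quadratic factors}\label{sec:quadratic}

We use the following standard properties of $\HH^\bullet$ and of its version $\HH_c^\bullet$ with compact support: the long exact sequence of a closed subvariety, the Leray spectral sequence, triviality of the action of a connected group preserving the function, and the K\"unneth isomorphism for $(X\times X',f\boxplus f')$, which is associative and symmetric. We also use Poincar\'e duality: for smooth $X$ of pure dimension $d$,
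$$\HH^\bullet(X,f)\simeq\DD(X,f)(-d)[-2d]\,,\quad\mbox{where}\quad \DD(X,f):=\HH_c^\bullet(X,-f)^\vee\,.$$

Since $\G_\gamma$ is connected, the Leray spectral sequence over $\B\G_\gamma$ and duality give
\begin{equation}\label{eq:leray}
[\HH^\bullet_{\G_\gamma}(\M_{V,\gamma},W)]=q^{d(\gamma)}\,[\DD(\M_{V,\gamma},W)]\,[\HH^\bullet(\B\G_\gamma)]\,.
\end{equation}
Put
$$F_V:=\sum_\gamma[\DD(\M_{V,\gamma},W)]\,[\HH^\bullet(\B\G_\gamma)]\,x^\gamma\,.$$
For an ordered basis $\gamma_1,\dots,\gamma_k$ write $\gamma=\sum_jn_j\gamma_j$ and $\chi_{jl}=\chi(\gamma_j,\gamma_l)$. Then
$$\widehat{\mathbf e}_\gamma=(-q^{1/2})^{\sum_{j<l}(\chi_{jl}-\chi_{lj})n_jn_l}\;\widehat{\mathbf e}_{\gamma_1}^{\,n_1}\cdots\widehat{\mathbf e}_{\gamma_k}^{\,n_k}\,.$$
So the commutative series attached to $A_V$ is $\tau_bF_V$, where
$$b(\gamma,\gamma)=2d(\gamma)+\sum_j\chi_{jj}\,n_j^2+2\sum_{j<l}\chi_{jl}\,n_jn_l\,.$$
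This integral quadratic form has even mixed coefficients, so it does come from an integral symmetric bilinear form $b$. By Theorem \ref{thm:twist}, it remains to prove the following.

\begin{prp}\label{prp:support} The series $F_V$ is admissible.
\end{prp}

\subsection{Stratification by the support graph}\label{sec:support}

{\it Proof of Proposition \ref{prp:support}.} Choose generators $r_1,\dots,r_m$ of $R$. We now take graphs whose charges are standard basis vectors of $\Z^I$, and whose edges are directed and labeled by $1,\dots,m$. Loops are allowed. A vertex set $S$ of total charge $\gamma$ is a basis of the $I$-graded space $\kk^S$, and we regard $\M_{V,\gamma}$ as a variety of representations in this space. The {\it support graph} of a representation has an edge $u\to v$ with label $a$ exactly when the coefficient of $v$ in $r_au$ is non-zero. Let $\M_\Gamma\subset\M_{V,\gamma}$ be the reduced locally closed subvariety where the support graph is $\Gamma$. Put
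$$\Phi(\Gamma):=\DD(\M_\Gamma,W)\,.$$

1) {\it $\Phi$ is a graph system.} A representation with support graph $\Gamma\sqcup\Gamma'$ is the same as a direct sum of representations with support graphs $\Gamma$ and $\Gamma'$. The Harder-Narasimhan filtration of a direct sum, indexed by arguments, is the direct sum of the two filtrations. So the sum satisfies the condition imposed by $V$ if and only if both summands do. Traces add, and hence
$$(\M_{\Gamma\sqcup\Gamma'},W)=(\M_\Gamma\times\M_{\Gamma'},W\boxplus W)\,.$$
It remains to apply the K\"unneth isomorphism.

2) {\it $F_\Phi=F_V$.} The loci where the support graph has at most $n$ edges form an $\Aut S$-invariant filtration of $\M_{V,\gamma}$ by closed subsets. Its successive differences are disjoint unions of varieties $\M_\Gamma$. Thus
$$\Big[\bigoplus_{\Gamma\ \mathrm{on}\ S}\Phi(\Gamma)\Big]=[\DD(\M_{V,\gamma},W)]\quad\mbox{in }K_0^{\Aut S}\,.$$
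The group $\Aut S$ lies in the connected group $\G_\gamma$, so it acts trivially on $\DD(\M_{V,\gamma},W)$. Also $\sigma_q(K^S)^{\Aut S}=[\HH^\bullet(\B\G_\gamma)]$, since this cohomology consists of symmetric polynomials in the Chern roots. Hence (\ref{eq:vertexset}) is the coefficient of $x^\gamma$ in $F_V$.

3) {\it Divisibility.} Let $\Gamma=(S,E)$ be connected. The non-zero matrix entries embed $\M_\Gamma$ into the torus $\Gm^E$. The torus $\PT:=\Gm^S/\Gm$ acts on $\M_\Gamma$ by rescaling the basis, that is, through the homomorphism
$$\PT\to\Gm^E\,,\qquad (t_v)_{v\in S}\mapsto(t_v/t_u)_{u\to v}\,.$$
The differences $v-u$ along the edges generate the character lattice of $\PT$, because $\Gamma$ is connected. So $\PT$ is a subtorus of $\Gm^E$, and hence a direct factor. Therefore $\M_\Gamma\simeq\PT\times Y$, where $Y$ is the image of $\M_\Gamma$ in $\Gm^E/\PT$, and $W$ comes from a function on $Y$.

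This splitting need not be $\Aut\Gamma$-equivariant, but the projection $\M_\Gamma\to Y$ is. Its higher direct images with compact support are restricted from those of the homomorphism $\Gm^E\to\Gm^E/\PT$. They are therefore the constant sheaves $\HH^i_c(\PT)$, with the natural action of $\Aut\Gamma$. The ring $\HH^\bullet(\PT)$ is the exterior algebra on $\HH^1(\PT)=\overline C_0(\Gamma)(-1)$. The Leray spectral sequence and duality for $\PT$ now give, in $K_0^{\Aut\Gamma}$,
$$[\Phi(\Gamma)]=q^{1-|S|}\,[\DD(Y,W)]\cdot\lambda_{-q}(\overline C_0(\Gamma))\,.$$
So Lemma \ref{lmm:main} applies. This proves the Proposition, and with it Theorem \ref{thm:DT}. $\blacksquare$

\section{The critical case}

\subsection{Critical DT-series}

Let $\kk=\C$, and let $\mathcal C$ be the category of monodromic mixed Hodge structures. As in Section 7.1 of \cite{KS}, we are given closed invariant subsets $\M^{\op{sp}}_\gamma\subset\M_\gamma$ of ``special'' critical points of $W$. We only need that a finite direct sum of representations is special if and only if all its summands are.

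Let $\phi_f$ be the functor of vanishing cycles, shifted so that $\phi_0$ is the identity. For a bounded complex $\mathcal N$ of mixed Hodge modules on $\M_{V,\gamma}$ put
$$\DD^{crit}(\mathcal N):=\bigoplus_{z\in\C}H_c^\bullet\big(\M^{\op{sp}}_\gamma\cap\M_{V,\gamma}\cap W^{-1}(z),\,\phi_{W-z}\,\mathcal N\big)^\vee .$$
Only finitely many summands are non-zero. The critical DT-series $A_V^{crit}$ is built from the $\G_\gamma$-equivariant version of $\DD^{crit}(\Q)$. By the Leray spectral sequence over $\B\G_\gamma$, it is obtained from $A_V$ by putting $\DD^{crit}(\Q)$ in place of $\DD(\M_{V,\gamma},W)$ in (\ref{eq:leray}).

The functor $\phi_f$ commutes with direct images under closed embeddings. It also commutes with smooth pullbacks, and so acts on equivariant derived categories \cite{BL}. In place of the K\"unneth formula we use the Thom-Sebastiani theorem: on $f^{-1}(0)\times g^{-1}(0)$ there is a natural isomorphism of complexes of monodromic mixed Hodge modules
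$$\phi_{f\boxplus g}(\mathcal N\boxtimes\mathcal N')\simeq\phi_f\mathcal N\boxtimes\phi_{g}\mathcal N'\,,$$
which is associative and symmetric. It is proved in \cite{Massey} for constructible complexes, and in the manuscript \cite{Saito} for Hodge modules; see also the account in \cite{DM}. The definition of the critical Cohomological Hall algebra in \cite{KS} already relies on this theorem.

\begin{thm} The series $A_V^{crit}$ is quantum admissible.
\end{thm}

\subsection{Vanishing cycles of the strata}

{\it Proof.} Let $j_\Gamma:\M_\Gamma\to\M_{V,\gamma}$ be the inclusion, and put
$$\Phi(\Gamma):=\DD^{crit}(j_{\Gamma!}\Q)\,.$$
The complex $j_{\Gamma\sqcup\Gamma'!}\Q$ is the direct image of $j_{\Gamma!}\Q\boxtimes j_{\Gamma'!}\Q$ under the closed embedding given by the direct sum of representations. So $\Phi$ is a graph system, by the Thom-Sebastiani theorem and the condition on special representations. The filtration by the number of edges decomposes the constant sheaf on $\M_{V,\gamma}$ into the sheaves $j_{\Gamma!}\Q$. As in step 2) of Section \ref{sec:support}, it follows that
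$$F_\Phi=\sum_\gamma[\DD^{crit}(\Q_{\M_{V,\gamma}})]\,[\HH^\bullet(\B\G_\gamma)]\,x^\gamma\,.$$
By Section \ref{sec:quadratic}, it remains to check the hypothesis of Lemma \ref{lmm:main}.

Let $\Gamma$ be connected. We have $\Phi(\Gamma)=H^\bullet(\mathcal F)$, where $\mathcal F$ is the Verdier dual of the restriction of $\bigoplus_z\phi_{W-z}\,j_{\Gamma!}\Q$ to the special locus. The complex $\mathcal F$ is equivariant under $\PT\rtimes\Aut\Gamma$. Consider the $\Aut\Gamma$-equivariant Leray spectral sequence
$$H^\bullet(\B\PT)\otimes\Phi(\Gamma)\ \Longrightarrow\ N:=H^\bullet_\PT(\mathcal F)\,.$$
It shows that $N$ is finitely generated over the polynomial ring $H^\bullet(\B\PT)$, whose space of generators is $H^2(\B\PT)=\overline C_0(\Gamma)(-1)$. It also shows, weight by weight, that
$$[N]=[\Phi(\Gamma)]\,\sigma_q(\overline C_0(\Gamma))\,.$$

We claim that $N$ is finite-dimensional; here we may forget the Hodge structures. A class $c\in H^2(\B\PT)$ acts on every $\PT$-equivariant complex by a morphism of degree $2$. These morphisms are compatible with $j_{\Gamma!}$, vanishing cycles, restriction and duality. On the constant sheaf of $\M_\Gamma\simeq\PT\times Y$ the morphism is the image of $c$ in $H^2_\PT(\M_\Gamma)$. This image is zero, since it is pulled back from $H^2_\PT(\PT)=0$. Therefore $c$ acts by zero on $\mathcal F$, and hence on $N$. A finitely generated module over a polynomial ring on which all the generators act by zero is finite-dimensional, as claimed.

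Thus $[N]\in K_0^{\Aut\Gamma}$ and $[\Phi(\Gamma)]=[N]\,\lambda_{-q}(\overline C_0(\Gamma))$. $\blacksquare$

\end{document}
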